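\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{note}{\smallskip\par\noindent{\bf Note}: }{\smallskip}
\newenvironment{remark}{\smallskip\par\noindent{\bf Remark}: }{\smallskip}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\zo}{\{0,1\}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Peb}{\mathrm{Peb}}
\newcommand{\rr}{\operatorname{relrank}}

\title[Multilinear proofs of unbounded depth]{Propositional Formulas Hard for Static Multilinear Proofs of Unbounded Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

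\begin{document}

\begin{abstract}
We give explicit propositional contradictions that have no polynomial-size Nullstellensatz refutations whose coefficients are multilinear formulas. The formulas may have any depth, the field is arbitrary, and the coefficients of the Boolean axioms are free of charge. Equivalently, the bound holds for the Ideal Proof System with multilinear formulas, for certificates that are linear in the axioms. Earlier lower bounds for this system concern algebraic equations, such as subset sum, that do not translate propositional formulas.

Our contradictions are sets of $n^{O(1)}$ 2-DNFs, and the lower bound is $n^{\Omega(\log n)}$. It rises to $2^{n^{\Omega(1/\Delta)}}$ for product-depth $\Delta$, and to $2^{n^{\Omega(1)}}$ for sums of ordered formulas in which every summand has its own variable order. The same contradictions have polynomial-size refutations in Res(2) and in dag-like multilinear proofs of depth four.

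All three bounds follow from one theorem, which lifts Nullstellensatz degree by a rank argument. The argument needs the coefficients to fall only slightly short of full rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about algebraic refutations of propositional formulas in which polynomials are written as multilinear formulas. A long-standing aim in proof complexity is to turn a lower bound on a circuit class into a lower bound on the proofs that use this class. For algebraic classes the known circuit lower bounds are mostly rank arguments. Tzameret \cite{Tza11} therefore proposed to develop rank arguments for propositional proofs. He introduced ordered formulas as a first test case, with Nisan's method \cite{Nis91} in mind, and named multilinear proofs \cite{RT08} as a further target. For multilinear formulas the circuit lower bound is the $n^{\Omega(\log n)}$ bound of Raz \cite{Raz09}.

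Most progress on this program has been made for \emph{static} proofs, in the framework of the Ideal Proof System (IPS) of Grochow and Pitassi \cite{GP18}. Forbes, Shpilka, Tzameret and Wigderson \cite{FSTW21} proved lower bounds for certificates written as read-once oblivious algebraic branching programs (roABPs) and as multilinear formulas. Their hard instance is a single subset-sum equation $f=0$, and they show that $1/f$ is hard to compute on the Boolean cube. This approach says nothing about propositional formulas: if $f$ is $0,1$-valued and has no root, then $1/f$ is the constant $1$ (see \cite{HLT24} for a discussion of this barrier). Recently Hakoniemi, Limaye and Tzameret \cite{HLT26} obtained hard CNFs for roABP certificates in a single, arbitrary variable order. They name multilinear formulas as an immediate open case.

The step from ordered to multilinear formulas meets a specific difficulty. A small ordered formula has \emph{small} rank under a suitable partition of the variables. For a multilinear formula one can only say that, under a random partition, its rank is \emph{slightly less than full}. Moreover, this may fail with probability $n^{-O(\log n)}$. We give a lifting argument that works with this much information. It yields, to our knowledge, the first propositional contradictions that are hard for multilinear-formula certificates of unrestricted depth.

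\subsection{Results and related works}

Let $\Gamma$ be a set of Boolean formulas. For $A\in\Gamma$, let $f_A$ be the multilinear polynomial that is $1$ on the assignments falsifying $A$ and $0$ on all other Boolean assignments. A \emph{static refutation} of $\Gamma$ over a field $\F$ is a family of polynomials $(g_A)_{A\in\Gamma}$ such that
\begin{equation}\label{eq:static}
\sum_{A\in\Gamma} g_A\cdot f_A=1\qquad\text{on every $0,1$ assignment.}
\end{equation}
A \emph{2-DNF} is a disjunction of conjunctions of at most two literals.

\begin{theorem}[Main theorem]\label{thm:main}
For every sufficiently large prime $n$ there is an unsatisfiable set $\Gamma_n$ of 2-DNFs, constructible in time $n^{O(1)}$, such that the following holds for every static refutation $(g_A)$ of $\Gamma_n$ over any field.
\begin{enumerate}
\item If the $g_A$ are written as multilinear formulas, their total size is $n^{\Omega(\log n)}$.
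\item If the $g_A$ are written as multilinear formulas of product-depth at most $\Delta$, where $\Delta\ge1$, their total size is at least $2^{n^{1/(200(\Delta+1))}}$.
\item If the $g_A$ are written as sums of ordered programs, each with its own variable order, their total size is at least $2^{n^{1/200}}$.
\end{enumerate}
\end{theorem}

Ordered programs include ordered formulas and roABPs. Each axiom $f_A$ of $\Gamma_n$ is a product of polynomials in at most two variables, over disjoint sets of variables. Thus the axioms themselves are easy in all three models. We obtain Theorem \ref{thm:main} from a general lifting theorem (Theorem \ref{thm:lift}), which applies to every narrow CNF of high Nullstellensatz degree.

The contradictions are easy for quite weak dynamic systems.

\begin{theorem}\label{thm:upper}
The sets $\Gamma_n$ have polynomial-size refutations in {\rm Res(2)}. Over every field they also have polynomial-size dag-like multilinear refutations in which all lines are depth-$4$ formulas.
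\end{theorem}

Consequently, static multilinear proofs of arbitrary depth do not polynomially simulate Res(2), bounded-depth Frege, or dag-like multilinear proofs of constant depth.

\begin{note}
We fall short of the question in \cite{HLT26} in one respect: our axioms are 2-DNFs, whereas they ask for clauses. Also, our lower bounds are for static proofs only. We return to both points in Section \ref{sec:open}.
\end{note}

\medskip\noindent\textbf{Related work.}
Lower bounds for fragments of IPS on algebraic instances appear in \cite{FSTW21,GHT22,HLT24,BLRS25,EGLT25,CGMS25,BHLS26}. They cover multilinear formulas, constant-depth certificates of low individual degree, sums of roABPs, and fields of positive characteristic. The CNF lower bound of \cite{HLT26} goes through interpolation by monotone span programs, and it uses one partition under which all coefficients have small rank. That paper also reports an observation of Sokolov, that Nullstellensatz degree can be lifted to roABP size by the method of Pitassi and Robere \cite{PR18}. No such common partition is available in any of the three parts of Theorem \ref{thm:main}.

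Several of our ingredients are borrowed. Multiplying an identity entrywise by a matrix that has high rank, but low rank on each axiom, is Razborov's method \cite{Razb90}. Pitassi and Robere \cite{PR18} build such matrices from Nullstellensatz designs. De Rezende et al.\ \cite{dRMNPRV20} do so with the equality gadget, and they relate the degree of pebbling formulas to reversible pebbling. Random partitions and product decompositions of multilinear formulas come from \cite{Raz09,RY09,SY10}, and their use for sums of ordered programs from \cite{CKSS24}. Selector variables that let one instance contain many partitions are used in \cite{FSTW21,HLT26}.

Our contribution has two parts. First, we bound the rank of an entrywise product one diagonal block at a time, instead of by the product of the ranks. This is what makes a small rank deficiency sufficient. Second, we place long equality gadgets at pairwise independent positions in one shared array. This makes the failure probability small enough to survive a union bound over the design.

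\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$, and logarithms are to base $2$. Throughout, $\F$ is an arbitrary field and $n$ is a prime larger than a suitable absolute constant.

\subsection{Multilinear formulas and ordered programs}

An algebraic formula is a tree whose leaves are labeled by variables or field elements, and whose other nodes are sum or product gates of any fan-in. Its \emph{size} is the number of nodes. Its \emph{product-depth} is the largest number of product gates on a path from the root to a leaf. It is \emph{multilinear} if every node computes a multilinear polynomial.

As in \cite{Raz09}, we may assume that the children of each product gate contain pairwise disjoint sets of variables. To see this, go through the product gates from the root down. If a gate computes $0$, replace it by that constant. Otherwise, for each variable $x$, at most one child computes a polynomial that depends on $x$, and we substitute $0$ for $x$ in the children that do not. Neither the size nor the product-depth increases.

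An \emph{algebraic branching program} is a directed acyclic graph with a source and a sink, whose edges are labeled by variables or field elements. It computes the sum, over all paths from source to sink, of the product of the labels. Its size is the number of nodes plus the number of edges. We call it an \emph{ordered program} if, for some linear order on the variables, the variables on every such path appear in nondecreasing order.

An ordered formula can be made syntactically ordered \cite[Section 4]{Tza11}. The usual series-parallel construction then turns it into an ordered program of linear size. An roABP also becomes an ordered program, with polynomial overhead.

\subsection{Static refutations}

Condition \eqref{eq:static} says that $1-\sum_A g_Af_A$ lies in the ideal generated by the Boolean axioms $x^2-x$. So a static refutation is a Nullstellensatz refutation in which the coefficients of the Boolean axioms are unrestricted and are not counted. Equivalently, it is an IPS certificate that is linear in the placeholders for the axioms of $\Gamma$. Lower bounds in this model also hold when the coefficients of the Boolean axioms are counted, as in the system $\mathrm{IPS}_{\mathrm{LIN}}$ of \cite{FSTW21,HLT26}. Negated variables are written as $1-x$.

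\subsection{Degree and designs}

Let $F$ be a CNF in the variables $p_1,\dots,p_r$. We identify polynomials in these variables with functions on $\zo^r$, and write $p^S=\prod_{v\in S}p_v$. For a clause $C$, let $N(C)$ and $P(C)$ be the disjoint sets of indices that occur in it negatively and positively. Then
\[
f_C=\prod_{v\in N(C)}p_v\prod_{v\in P(C)}(1-p_v),
\]
and the \emph{width} of $C$ is $|C|=|N(C)|+|P(C)|$.

We say that $F$ has a \emph{Nullstellensatz refutation of degree $D$} if $1$ is in the span of the functions $p^Sf_C$, where $C\in F$ and $|S|+|C|\le D$. Every unsatisfiable $F$ has one of degree $r$. By linear duality, $F$ has no refutation of degree $D$ if and only if there is a linear functional $L$ on the functions $\zo^r\to\F$ such that
\begin{equation}\label{eq:design}
L(1)=1,\qquad L(p^Sf_C)=0\ \text{ if } |S|+|C|\le D,\qquad L(p^S)=0\ \text{ if } |S|>D .
\end{equation}
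(The first two conditions concern only degree at most $D$, and the third extends $L$ by zero.) Such an $L$ is called a \emph{$D$-design} \cite{Bus98}.

The \emph{pyramid} of height $h$ has vertices $(i,j)$ with $0\le i\le h$ and $0\le j\le h-i$. For $i\ge1$, the predecessors of $(i,j)$ are $(i-1,j)$ and $(i-1,j+1)$. The \emph{apex} is $(h,0)$. The CNF $\Peb_h$ has a variable $p_v$ for each vertex $v$, the clauses
\[
p_v\vee\bigvee_{u\in\mathrm{pred}(v)}\neg p_u\quad\text{for all vertices $v$},
\]
and the clause $\neg p_{\mathrm{apex}}$. It is unsatisfiable and has width at most $3$. The next lemma is known (see \cite{dRMNPRV20}), and we recall the argument.

\begin{lemma}\label{lem:peb}
Over every field, $\Peb_h$ has no Nullstellensatz refutation of degree $h$.
\end{lemma}

\begin{proof}
A \emph{move} adds a vertex to a set, or removes it, provided that all its predecessors are in the set. Let $\mathcal R$ be the family of sets reachable from $\emptyset$ by moves through sets of size at most $h$. Cook \cite{Coo74} showed that pebbling the apex takes more than $h$ pebbles, even when pebbles may be removed freely. So no set in $\mathcal R$ contains the apex.

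Put $L(p^S)=1$ for $S\in\mathcal R$, and $L(p^S)=0$ otherwise. Then $L(1)=1$ and $L(p^Sp_{\mathrm{apex}})=0$. Let $C$ be the clause of a vertex $v$, let $|S|+|C|\le h$, and put $S'=S\cup\mathrm{pred}(v)$. The sets $S'$ and $S'\cup\{v\}$ have size at most $h$, and they are equal or differ by a move. Hence $L(p^Sf_C)=L(p^{S'})-L(p^{S'\cup\{v\}})=0$.
\end{proof}

\section{The hard formulas}

\subsection{Discussion}

We replace each variable $p_v$ of a CNF by the statement that two long strings differ. Suppose that different variables used disjoint, fixed strings. Then a product of these statements would have a small multilinear formula, and we would gain nothing. We therefore read all strings from one array, at positions named by selector variables. A multilinear formula has to divide the array among the factors of its products without regard to the selectors. For most values of the selectors, many of the bits being compared then fall into different factors.

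Each string has about $n^{1/3}$ bits, where $n$ is the length of the array. This is short enough for randomly selected strings to be disjoint. It is also long enough for them to meet every large part of the array.

\subsection{The lifted formula}

Let $k=\lceil n^{1/3}\rceil$. The \emph{data variables} are $x_i$, for $i\in\Z_n$. A quadruple $\sigma=(a,b,c,d)\in\Z_n^4$ determines the $k$ \emph{pairs}
\[
(aj+b,\ cj+d),\qquad j\in[k].
\]
We call $\sigma$ a \emph{window} if the $2k$ indices in these pairs are distinct. Two windows are \emph{disjoint} if they share no index. The \emph{terms} of a window are the $2k$ conjunctions $x_i\wedge\neg x_{i'}$ and $\neg x_i\wedge x_{i'}$, where $(i,i')$ ranges over its pairs. Their disjunction is denoted $\Diff_\sigma$. It says that the two bits of some pair differ. For a term $\tau$, we regard $\neg\tau$ as a clause with two literals.

\begin{definition}[Lifted formula]\label{def:lift}
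Let $F$ be a CNF in the variables $p_1,\dots,p_r$. The set $F^{[n]}$ uses the data variables and a \emph{selector} $s_{v,\sigma}$ for every $v\in[r]$ and every window $\sigma$. It consists of the following 2-DNFs.
\begin{description}
\item[\quad Totality] $\bigvee_\sigma s_{v,\sigma}$, for every $v\in[r]$.
\item[\quad Disjointness] $\neg s_{u,\sigma}\vee\neg s_{v,\sigma'}$, whenever $u\ne v$ and $\sigma,\sigma'$ are not disjoint.
\item[\quad Main axioms] For every clause $C\in F$, all pairwise disjoint windows $(\sigma_v)_{v\in N(C)\cup P(C)}$, and every choice of a term $\tau_v$ of $\sigma_v$ for each $v\in N(C)$,
\[
\bigvee_{v\in N(C)\cup P(C)}\neg s_{v,\sigma_v}\ \vee\bigvee_{v\in N(C)}\neg\tau_v\ \vee\bigvee_{v\in P(C)}\Diff_{\sigma_v}.
\]
\end{description}
We set $\Gamma_n=\Peb_h^{[n]}$, where $h=\lfloor n^{1/200}\rfloor$.
\end{definition}

If $F$ has constant width, then $F^{[n]}$ can be written down in time polynomial in $n$ and the size of $F$.

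\begin{proposition}
If $F$ is unsatisfiable, then so is $F^{[n]}$.
\end{proposition}

\begin{proof}
Take an assignment that satisfies the totality and disjointness axioms. For each $v$ choose $\sigma_v$ with $s_{v,\sigma_v}=1$. These windows are pairwise disjoint. Give $p_v$ the value of $\Diff_{\sigma_v}$, and let $C$ be a clause that is then false. For each $v\in N(C)$ choose a true term $\tau_v$ of $\sigma_v$. The corresponding main axiom is false.
\end{proof}

\section{Split polynomials and their rank}

We first isolate the property that the three models of Theorem \ref{thm:main} have in common.

\begin{definition}[Split polynomial]
Let $t\ge1$ and $W\ge2$. A polynomial $g$ in the data variables and selectors is \emph{$(t,W)$-split} if there is a partition $X_0,\dots,X_t$ of $\Z_n$, with $|X_i|\ge n^{11/12}$ for all $i$, such that $g$ is a sum of at most $W^t$ products
\[
g_0\,g_1\cdots g_t
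\]
in which $g_i$ involves only selectors and data variables with indices in $X_i$.
\end{definition}

Note that the factors may depend on the selectors in any way, while the partition does not depend on them.

\subsection{Decomposing formulas and programs}

The following lemma is a version of the standard product decompositions \cite{Raz09,RY09,SY10}.

\begin{lemma}\label{lem:formula}
Let $\Phi$ be a multilinear formula of size $m$ and product-depth at most $\Delta$. If
\begin{equation}\label{eq:tcond}
2(t+1)\cdot\min\{2^t,(t+1)^\Delta\}\le n^{1/12},
\end{equation}
then $\Phi$ computes a sum of at most $m$ polynomials that are $(t,2)$-split.
\end{lemma}

\begin{proof}
Assign to each node a subset of $\Z_n$ that contains the indices of all data variables below it. The root receives $\Z_n$. The children of a sum gate inherit its set. The set of a product gate is partitioned among its children, which is possible because they contain disjoint sets of variables. At each product gate, fix a child with a largest set and call it \emph{heavy}.

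Consider the paths from the root to a leaf that continue to the heavy child at every product gate. There are at most $m$ of them. The contribution of a path is the label of its leaf, times the polynomials at the non-heavy children of its product gates. By distributivity, $\Phi$ computes the sum of these contributions.

Fix a path. Its \emph{atoms} are the sets of those non-heavy children, together with the singletons in the set of its leaf. The atoms partition $\Z_n$. The contribution of the path is a product of factors, each of which takes its data variables from one atom. So it suffices to merge the atoms into $t+1$ groups, each of size at least $\theta=n^{11/12}$.

Call an atom \emph{large} if its size is at least $\theta$, and let $\mu$ be the total size of the other atoms. If there are at least $t+1$ large atoms, we are done. If $\mu\ge2(t+1)\theta$, we greedily form $t+1$ groups of small atoms, each of size in $[\theta,2\theta)$, and add all remaining atoms to one group.

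Suppose that neither case holds. At the $\ell$th product gate on the path, let $n_\ell$ be the size of its set. Among its non-heavy children, let $j_\ell$ be the number whose sets are large, and let $\mu_\ell$ be the total size of the sets of the others. The heavy child has a largest set, so
\[
n_\ell\le(j_\ell+1)\,n_{\ell+1}+\mu_\ell .
\]
Here, for the last product gate, $n_{\ell+1}$ denotes the size of the set of the leaf. That set consists of small atoms. Unrolling the inequalities gives $n\le\mu\prod_\ell(j_\ell+1)$. Since $\sum_\ell j_\ell\le t$ and there are at most $\Delta$ product gates, the product is at most $\min\{2^t,(t+1)^\Delta\}$. Together with $\mu<2(t+1)\theta$ and \eqref{eq:tcond}, this gives $n<n$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:program}
If $2(t+1)\le n^{1/12}$, then an ordered program with at most $W$ nodes computes a $(t,W)$-split polynomial.
\end{lemma}

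\begin{proof}
Cut the order of the program into consecutive intervals $I_0,\dots,I_t$, each containing at least $\lfloor n/(t+1)\rfloor\ge n^{11/12}$ data variables. Every path from source to sink is, in exactly one way, a concatenation $\pi_0\cdots\pi_t$ with the following two properties. First, $\pi_i$ carries only field elements and variables of $I_i$. Second, for $i\ge1$, the path $\pi_i$ is empty or begins with a variable. Fix the $t$ nodes at which consecutive pieces meet. The sum over all paths with these meeting points is a product of $t+1$ polynomials, the $i$th in the variables of $I_i$. There are at most $W^t$ choices of meeting points.
\end{proof}

\subsection{Random windows}\label{sec:random}

Consider the following random experiment, in which all choices are uniform and independent. For each $v\in[r]$ choose $\sigma_v\in\Z_n^4$. For each $v\in[r]$ and $j\in[k]$ choose a sign $\varepsilon_{v,j}\in\{\pm1\}$. Write $(\alpha_{v,j},\beta_{v,j})$ for the $j$th pair of $\sigma_v$. Since $n$ is prime, the $k$ pairs of $\sigma_v$ are uniform in $\Z_n^2$ and pairwise independent.

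The sign will decide which member of a pair indexes rows and which indexes columns. Given a partition $X_0,\dots,X_t$ of $\Z_n$ and a set $S\subseteq[r]$, define the \emph{imbalances}
\begin{equation}\label{eq:imb}
\delta_i=\sum_{v\in S}\sum_{j\in[k]}\varepsilon_{v,j}\bigl(\mathbf 1[\alpha_{v,j}\in X_i]-\mathbf 1[\beta_{v,j}\in X_i]\bigr)
\end{equation}
and the random variable
\begin{equation}\label{eq:Z}
Z=\min\Bigl\{1,\ W^t\cdot2^{-\frac12\sum_{i=1}^t|\delta_i|}\Bigr\}.
\end{equation}

\begin{lemma}\label{lem:expect}
Suppose that $|X_i|\ge n^{11/12}$ for all $i$, that $1\le t\le n^{1/24}$, that $1\le\log W\le n^{1/24}$, and that $|S|\ge t$. Then
\[
\E[Z]\le2\,\bigl(20\,n^{-1/24}\bigr)^t .
\]
\end{lemma}

\begin{proof}
For $i\in[t]$, call the pair $(v,j)$ \emph{$i$-crossing} if $\alpha_{v,j}\in X_i$ and $\beta_{v,j}\in X_0$. This has probability at least $n^{-1/6}$. For fixed $v$ and $i$, the number of $i$-crossing pairs is therefore a sum of pairwise independent indicators, with mean at least $kn^{-1/6}\ge n^{1/6}$. By Chebyshev's inequality, this number is below $K=n^{1/6}/2$ with probability at most $4n^{-1/6}$.

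Call $v$ \emph{good} if it has at least $K$ $i$-crossing pairs for every $i\in[t]$. A given $v$ fails to be good with probability at most $4tn^{-1/6}\le4n^{-1/8}$. These events are independent for different $v$. So the probability that $S$ contains no good element is at most
\[
(4n^{-1/8})^{|S|}\le(20n^{-1/24})^t .
\]

Now fix all the quadruples, and suppose that some $v\in S$ is good. Fix also all signs, except those of the pairs of $v$ that are $i$-crossing for some $i\in[t]$. Among $\delta_1,\dots,\delta_t$, the sign of an $i$-crossing pair affects only $\delta_i$. Hence $\delta_1,\dots,\delta_t$ are now independent, and each is an integer constant plus a sum of at least $K$ independent signs. Such a sum takes any given value with probability at most $K^{-1/2}$.

Put $\lambda=1/\log W\le1$. Then
\[
\E\bigl[2^{-\lambda|\delta_i|/2}\bigr]\le K^{-1/2}\sum_{\ell\in\Z}2^{-\lambda|\ell|/2}
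\le K^{-1/2}\Bigl(1+\frac{4}{\lambda\ln2}\Bigr)\le\frac{7}{\lambda\sqrt K}.
\]
We have $\min\{1,y\}\le y^\lambda$ for $y\ge0$, and $W^{\lambda t}=2^t$. So the conditional expectation of $Z$ is at most
\[
\Bigl(\frac{14\log W}{\sqrt K}\Bigr)^t\le\bigl(20\,n^{-1/12}\log W\bigr)^t\le\bigl(20\,n^{-1/24}\bigr)^t .
\]
Since $Z\le1$ always, adding the two cases proves the lemma.
\end{proof}

\section{The lower bound}

\begin{theorem}[Lifting]\label{thm:lift}
Let $F$ be an unsatisfiable CNF of width at most $w$ in $r$ variables, where $r+1\le n^{1/100}$. Let $t\ge w\ge1$, and suppose that $F$ has no Nullstellensatz refutation of degree $t+w$ over $\F$. Let $2\le W\le2^{n^{1/24}}$.

If $(g_A)$ is a static refutation of $F^{[n]}$ over $\F$, and each $g_A$ is a sum of $m_A$ polynomials that are $(t,W)$-split, then
\[
\sum_A m_A\ge n^{t/60}.
\]
\end{theorem}

The plan is to multiply \eqref{eq:static} by a function $\Psi$ that is built from a design. After a random restriction, $\Psi$ becomes a matrix of nearly full rank. On the other hand, $\Psi$ times an axiom is a combination of block-diagonal matrices with large blocks, and on these blocks a split polynomial loses rank.

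\subsection{The multiplier}

Put $z_v=1-p_v$, and for $S\subseteq[r]$ put $z^{\overline S}=\prod_{v\notin S}z_v$. For a linear functional $\Lambda$ on the functions $\zo^r\to\F$, define
\[
\Psi_\Lambda=\sum_{S\subseteq[r]}(-1)^{|S|}\,\Lambda(p^S)\,z^{\overline S}.
\]

\begin{lemma}\label{lem:mult}
Let $F$ have width at most $w$, and let $L$ be a $D$-design for $F$. For every clause $C\in F$, the function $f_C\Psi_L$ is a linear combination of the functions $z^{\overline S}$ with $D-w<|S|\le D$.
\end{lemma}

\begin{proof}
On the Boolean cube, $p_vz^{\overline S}=0$ if $v\notin S$, and $p_vz^{\overline S}=z^{\overline S}-z^{\overline{S\setminus\{v\}}}$ if $v\in S$. Therefore
\begin{align*}
p_v\Psi_\Lambda
&=\sum_{S\ni v}(-1)^{|S|}\Lambda(p^S)\,z^{\overline S}+\sum_{S\not\ni v}(-1)^{|S|}\Lambda(p^{S\cup\{v\}})\,z^{\overline S}\\
&=\sum_S(-1)^{|S|}\Lambda(p_vp^S)\,z^{\overline S}.
\end{align*}
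In other words, $p_v\Psi_\Lambda=\Psi_{\Lambda'}$, where $\Lambda'(q)=\Lambda(p_vq)$. By iteration and linearity,
\[
f_C\Psi_L=\sum_S(-1)^{|S|}L(f_C\,p^S)\,z^{\overline S}.
\]
If $|S|\le D-w$, the coefficient vanishes by the second condition in \eqref{eq:design}. If $|S|>D$, then every monomial of $f_Cp^S$ contains $p^S$, and the coefficient vanishes by the third condition.
\end{proof}

\subsection{Proof of the lifting theorem}

Put $D=t+w$. Let $L$ be a $D$-design for $F$, and put $\Psi=\Psi_L$. Since $F$ has a refutation of degree $r$, we have $t<r\le n^{1/24}$. Let $\mathcal G$ be the list of the split summands of all the $g_A$, and let $m=\sum_Am_A$ be its length. Fix a witnessing partition for each $g\in\mathcal G$. Let
\[
\mathcal S=\{S\subseteq[r]: t<|S|\le D\},\qquad\text{so that}\qquad|\mathcal S|\le(r+1)^{D}\le(r+1)^{2t}\le n^{t/50}.
\]

Run the experiment of Section \ref{sec:random}. For $g\in\mathcal G$ and $S\in\mathcal S$, let $Z_{g,S}$ be the variable \eqref{eq:Z} for the partition of $g$ and the set $S$.

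Let $\mathcal E$ be the event that the $2kr$ indices $\alpha_{v,j},\beta_{v,j}$ are all distinct. Any two of them coincide with probability $1/n$, so $\Pr[\mathcal E]\ge1-2k^2r^2/n\ge1/2$. We will show that
\begin{equation}\label{eq:key}
\sum_{g\in\mathcal G}\sum_{S\in\mathcal S}Z_{g,S}\ge\frac12\qquad\text{whenever $\mathcal E$ occurs.}
\end{equation}
Given \eqref{eq:key}, we take expectations and apply Lemma \ref{lem:expect}:
\[
m\cdot n^{t/50}\cdot2\bigl(20n^{-1/24}\bigr)^t\ge\frac14 .
\]
Thus $m\ge\frac18(n^{13/600}/20)^t\ge n^{t/60}$ for large $n$, as required.

It remains to prove \eqref{eq:key}. Fix an outcome in $\mathcal E$, so that $\sigma_1,\dots,\sigma_r$ are pairwise disjoint windows.

\medskip\noindent\textbf{Step 1: the restriction.}
Set $s_{v,\sigma_v}=1$ for every $v$, and set all other selectors to $0$. Set to $0$ every data variable that lies outside the $r$ windows. From now on all polynomials are taken under this restriction, as functions of the remaining $2kr$ Boolean variables.

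If $\varepsilon_{v,j}=1$, call $x_{\alpha_{v,j}}$ a \emph{row variable} and $x_{\beta_{v,j}}$ a \emph{column variable}. If $\varepsilon_{v,j}=-1$, do the opposite. Let $\xi_v\in\zo^k$ and $\eta_v\in\zo^k$ be the strings of row variables and of column variables of $\sigma_v$, listed by $j$. We view a function $q$ as the $2^{kr}\times2^{kr}$ matrix with rows $(\xi_1,\dots,\xi_r)$ and columns $(\eta_1,\dots,\eta_r)$, and put
\[
\rr(q)=2^{-kr}\operatorname{rank}(q).
\]
This quantity is subadditive. It does not increase when $q$ is multiplied by a literal, since that only replaces some rows or some columns by zero.

Substitute $p_v=\Diff_{\sigma_v}$. Then $z_v=\mathbf 1[\xi_v=\eta_v]$, and $\Psi$ and the $f_C$ become matrices.

\medskip\noindent\textbf{Step 2: the multiplier has large rank.}
The matrix $z^{\overline S}$ is a tensor product of $r-|S|$ identity matrices and $|S|$ all-ones matrices, each of order $2^k$. So $\rr(z^{\overline S})=2^{-k|S|}$. In $\Psi$, the term $S=\emptyset$ is the identity matrix, with coefficient $L(1)=1$. Hence
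\begin{equation}\label{eq:large}
\rr(\Psi)\ge1-\sum_{S\ne\emptyset}2^{-k|S|}=2-(1+2^{-k})^r\ge\frac12 .
\end{equation}

\medskip\noindent\textbf{Step 3: the axioms.}
The restriction satisfies the totality and disjointness axioms, and every main axiom that mentions an unselected window. For these axioms $f_A=0$.

Any other axiom $A$ is a main axiom, given by a clause $C$ and terms $\tau_v$ of $\sigma_v$. Identify each term with its indicator function, and put $\tau=\prod_{v\in N(C)}\tau_v$. Since $\tau_v$ implies $\Diff_{\sigma_v}$, we have $\tau_v=\tau_vp_v$. Therefore
\[
f_A=\tau\prod_{v\in P(C)}z_v=\tau\cdot f_C .
\]
By Lemma \ref{lem:mult}, $f_A\Psi$ is $\tau$ times a linear combination of the $z^{\overline S}$ with $S\in\mathcal S$. Also, $\tau$ is a product of literals.

Multiply \eqref{eq:static} by $\Psi$, pointwise, to get $\Psi=\sum_Ag_A\cdot f_A\Psi$. Expanding each $g_A$ into its split summands gives
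\begin{equation}\label{eq:sub}
\rr(\Psi)\le\sum_{g\in\mathcal G}\sum_{S\in\mathcal S}\rr\bigl(g\cdot z^{\overline S}\bigr).
\end{equation}

\medskip\noindent\textbf{Step 4: the blocks.}
Fix $g\in\mathcal G$, with partition $X_0,\dots,X_t$, and fix $S\in\mathcal S$. The matrix $g\cdot z^{\overline S}$ is block diagonal. It has one block for each of the $2^{k(r-|S|)}$ ways to choose common values $\xi_v=\eta_v$ for all $v\notin S$. That block is the matrix of $g$ with these values substituted, as a function of the variables in the windows $\sigma_v$ with $v\in S$.

Among those variables, let $a_i$ and $b_i$ be the numbers of row variables and of column variables with indices in $X_i$. Then $\sum_{i=0}^t(a_i+b_i)=2k|S|$, and $a_i-b_i$ is the imbalance $\delta_i$ of \eqref{eq:imb}.

The block is a sum of at most $W^t$ products whose factors respect the partition. Up to the order of rows and columns, each such product is a tensor product of $t+1$ matrices, the $i$th of dimensions $2^{a_i}\times2^{b_i}$. So the rank of the block is at most
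\[
W^t\prod_{i=0}^t2^{\min\{a_i,b_i\}}=W^t\cdot2^{\,k|S|-\frac12\sum_{i=0}^t|\delta_i|}.
\]
It is also at most $2^{k|S|}$. Summing over the blocks, we obtain
\[
\rr\bigl(g\cdot z^{\overline S}\bigr)\le Z_{g,S}.
\]
Together with \eqref{eq:large} and \eqref{eq:sub}, this proves \eqref{eq:key}, and hence Theorem \ref{thm:lift}. \qed

\subsection{Proof of the main theorem}

We apply Theorem \ref{thm:lift} to $F=\Peb_h$, with $h=\lfloor n^{1/200}\rfloor$ and $w=3$. The number of variables is $r=(h+1)(h+2)/2$, so $r+1\le n^{1/100}$ for large $n$. By Lemma \ref{lem:peb}, the theorem applies for every $t$ with $3\le t\le h-3$. Let $m$ be the total size of the coefficients of a static refutation of $\Gamma_n$.

\smallskip\noindent\textbf{(1)} Take $t=\lfloor(\log n)/20\rfloor$ and $W=2$. For large $n$ we have $3\le t\le h-3$ and $2(t+1)2^t\le n^{1/12}$. By Lemma \ref{lem:formula}, the coefficients have at most $m$ split summands in all. Hence $m\ge n^{t/60}=n^{\Omega(\log n)}$.

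\smallskip\noindent\textbf{(2)} Take $t=\lfloor n^{1/(200(\Delta+1))}\rfloor$ and $W=2$. If $t<3$, the claimed bound is less than $8$ and follows from (1). Otherwise $3\le t\le n^{1/400}\le h-3$, and
\[
2(t+1)^{\Delta+1}\le2t^{2(\Delta+1)}\le2n^{1/100}\le n^{1/12}.
\]
So Lemma \ref{lem:formula} applies again, and $m\ge n^{t/60}\ge2^{t+1}\ge2^{n^{1/(200(\Delta+1))}}$.

\smallskip\noindent\textbf{(3)} We may assume that $m\le2^{n^{1/24}}$, since otherwise there is nothing to prove. Take $t=h-3$ and $W=\max\{2,m\}$. There are at most $m$ programs, and by Lemma \ref{lem:program} each computes a $(t,W)$-split polynomial. Hence $m\ge n^{(h-3)/60}\ge2^{n^{1/200}}$. \qed

\section{Short proofs and separations}

In this section we prove Theorem \ref{thm:upper}. Both refutations go through the pyramid from the bottom up. For every vertex $v$ and window $\sigma$, they derive the statement
\[
B_{v,\sigma}:\qquad\neg s_{v,\sigma}\vee\Diff_\sigma .
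\]
If $v$ has no predecessors, this is an axiom. For the induction step, let $v$ have predecessors $u$ and $u'$. We write $\rho$ and $\rho'$ for windows of $u$ and $u'$.

\subsection{Res(2)}

The lines of Res(2) \cite{Kra01} are 2-DNFs. We need only weakening and the cut rule, which derives $A\vee A'$ from $A\vee\tau$ and $A'\vee\neg\tau$, where $\tau$ is a conjunction of at most two literals.

Suppose that $\rho,\rho',\sigma$ are pairwise disjoint. For each term $\tau'$ of $\rho'$, cut the terms of $\Diff_\rho$ out of $B_{u,\rho}$ one at a time, using the main axioms. This gives
\[
\neg s_{u,\rho}\vee\neg s_{u',\rho'}\vee\neg s_{v,\sigma}\vee\neg\tau'\vee\Diff_\sigma .
\]
Use these lines to cut the terms of $\Diff_{\rho'}$ out of $B_{u',\rho'}$. The result is
\[
\neg s_{u,\rho}\vee\neg s_{u',\rho'}\vee B_{v,\sigma}.
\]
If the three windows are not pairwise disjoint, the same line is a weakening of a disjointness axiom. Cutting against the totality axioms of $u$ and $u'$ now gives $B_{v,\sigma}$.

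At the apex we have the main axioms $\neg s_{\mathrm{apex},\sigma}\vee\neg\tau$. They turn $B_{\mathrm{apex},\sigma}$ into $\neg s_{\mathrm{apex},\sigma}$ for every $\sigma$, which contradicts totality. The refutation has size $n^{O(1)}$.

\subsection{Dag-like multilinear proofs}

We use two rules of the multilinear proofs of \cite{RT08}. One takes linear combinations of lines. The other multiplies a line by a multilinear polynomial in variables that do not occur in the line. The Boolean axioms are not needed.

Let $e_{\sigma,j}=1-x_i-x_{i'}+2x_ix_{i'}$, where $(i,i')$ is the $j$th pair of $\sigma$, and put $E_\sigma=\prod_je_{\sigma,j}$. The polynomial of $B_{v,\sigma}$ is $s_{v,\sigma}E_\sigma$. Let $\tau_j^0$ and $\tau_j^1$ be the products of literals given by the two terms of the $j$th pair. Then $\tau^0_j+\tau^1_j=1-e_{\sigma,j}$, and telescoping gives
\begin{equation}\label{eq:tele}
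1-E_\sigma=\sum_{j\in[k]}(\tau_j^0+\tau_j^1)\prod_{\ell<j}e_{\sigma,\ell}.
\end{equation}

Put $q=s_{u,\rho}\,s_{u',\rho'}\,s_{v,\sigma}E_\sigma$, and suppose that $\rho,\rho',\sigma$ are pairwise disjoint. The main axioms are the polynomials $q\tau\tau'$, for terms $\tau$ of $\rho$ and $\tau'$ of $\rho'$. By \eqref{eq:tele}, they yield $q(1-E_\rho)(1-E_{\rho'})$. From the lines $s_{u,\rho}E_\rho$ and $s_{u',\rho'}E_{\rho'}$ we obtain $qE_\rho(1-E_{\rho'})$ and $qE_{\rho'}$. The sum of these three polynomials is $q$. If the windows are not pairwise disjoint, then $q$ is a multiple of a disjointness axiom.

To remove the selectors of $u$, fix an order on the windows and use the identity
\begin{equation}\label{eq:sel}
1=\prod_\rho(1-s_{u,\rho})+\sum_\rho s_{u,\rho}\prod_{\rho''<\rho}(1-s_{u,\rho''}).
\end{equation}
Its first summand is the totality axiom. So if $g$ contains no selector of $u$, then $g$ can be derived from the lines $s_{u,\rho}\,g$. Applying this to $u$ and then to $u'$ gives $s_{v,\sigma}E_\sigma$.

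At the apex, \eqref{eq:tele} gives $s_{\mathrm{apex},\sigma}(1-E_\sigma)$, and hence $s_{\mathrm{apex},\sigma}$, for every $\sigma$. Then \eqref{eq:sel}, applied to the apex, gives $1$.

Every multiplication above involves only variables that are new to the line. Every line is a sum of polynomially many products of polynomials in at most two variables, over disjoint sets of variables. Thus it has a multilinear $\Sigma\Pi\Sigma\Pi$ formula of polynomial size. This proves Theorem \ref{thm:upper}. \qed

\begin{corollary}
Over every field, static refutations with multilinear-formula coefficients of arbitrary depth do not polynomially simulate {\rm Res(2)}, bounded-depth Frege, or dag-like multilinear proofs of depth $4$, on sets of 2-DNFs. The same holds when the coefficients are sums of ordered programs in arbitrary orders, and in that case the separation is exponential.
\end{corollary}

\subsection{What remains open}\label{sec:open}

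We do not obtain hard CNFs. The usual conversion of $\Gamma_n$ to a CNF adds a variable for each term. To apply our argument, one would have to substitute the terms back for these variables, and this destroys multilinearity. For the same reason, the argument does not cover certificates that are nonlinear in the axioms, or formulas that treat $x$ and its negation as two separate variables.

We also prove no lower bound on dag-like multilinear proofs. By Theorem \ref{thm:upper}, such a bound needs a different instance. A natural candidate starts from a CNF of high polynomial calculus degree. For it, one would have to control the rank of $\Psi$ times each line of the proof, and not only the rank of $\Psi$ times each axiom.

\end{document}
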